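\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ad}{ad}
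\DeclareMathOperator{\ord}{ord}

\title[Ones cannot be eliminated on tori]{Ones cannot be eliminated from multiple polylogarithms on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Goncharov predicts that, modulo products, multiple polylogarithms are spanned by the $\Li_{k_1,\dots,k_r}$ with all $k_i\geq 2$.
We solve the corresponding problem on tori, where the arguments are monomials in roots of the variables.
Outside one explicit family of indices the number of entries $1$ cannot be lowered at all, and within that family it can be lowered by exactly one.
We also show that the elimination fails for harmonic polylogarithms when no new singularities are allowed, and for motivic Euler sums when the arguments are roots of unity.
The conjecture with unrestricted arguments remains open.
\end{abstract}

\maketitle

\section{Introduction}
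\subsection{Earlier results and a conjecture of Goncharov}
For an \emph{index} $\bk=(k_1,\dots,k_d)$ of positive integers, the \emph{multiple polylogarithm} is the analytic continuation of
\[
\Li_{\bk}(x_1,\dots,x_d)\coloneqq\sum_{0<n_1<\cdots<n_d}\frac{x_1^{n_1}\cdots x_d^{n_d}}{n_1^{k_1}\cdots n_d^{k_d}}.
\]
Its \emph{weight} is $k_1+\cdots+k_d$ and its \emph{depth} is $d$.
We write $\iota(\bk)$ for the number of entries of $\bk$ equal to $1$.

At $x_1=\cdots=x_d=1$ such entries are superfluous.
Ecalle \cite{Ecalle} described a procedure that removes them, and Brown \cite{Brown} proved that the entries $2$ and $3$ suffice.
For functions, the first example is the classical identity
\begin{equation}\label{eq:Li11}
\Li_{1,1}(x,y)=\Li_2\Bigl(\frac{y(x-1)}{1-y}\Bigr)-\Li_2\Bigl(\frac{y}{y-1}\Bigr)-\Li_2(xy).
\end{equation}
Modulo products, $\Li_3$ suffices in weight three, and $\Li_4$ and $\Li_{2,2}$ suffice in weight four (see \cite{FTW,Gangl}).
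The following general expectation is recorded by Duhr--Gangl--Rhodes \cite{DGR}, who use it to choose spanning sets of functions.

\begin{conjecture}[Goncharov]\label{conj:G}
Modulo products, every multiple polylogarithm of weight at least $2$ is a linear combination of multiple polylogarithms $\Li_{\bl}$ with $\iota(\bl)=0$, evaluated at suitable arguments.
\end{conjecture}

Two related reductions are known in all weights.
Rudenko \cite{Rudenko} proved that depth at most $n/2$ suffices in weight $n$, as Conjecture~\ref{conj:G} predicts.
The second reduction moves in the opposite direction and creates as many ones as possible.
Its depth two case is due to Charlton--Gangl--Radchenko--Rudenko \cite{CGRR}.

\begin{theorem}[Charlton--Radchenko--Rudenko \cite{CRR}]\label{thm:CRR}
Modulo products and terms of lower depth, every $\Li_{\bk}(x_1,\dots,x_d)$ of weight $n$ is a linear combination of values of $\Li_{n-d+1,1,\dots,1}$ at Laurent monomials in roots of $x_1,\dots,x_d$.
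\end{theorem}

Monomial arguments thus allow weight to be moved between the entries of an index.
They are also the only arguments in the shuffle, stuffle, distribution and inversion relations.
This suggests the following form of Goncharov's question.

\begin{problem}\label{prob:tori}
Can the ones be eliminated with monomial arguments?
If not, how many of them can be removed from a given index?
\end{problem}

We solve Problem~\ref{prob:tori} for every index.
We do not settle Conjecture~\ref{conj:G} for unrestricted arguments.

\subsection{The first main result}
Let $K$ be an algebraic closure of $\CC(x_1,\dots,x_d)$, and put $\bx=(x_1,\dots,x_d)$.
Let $M\subset K^\times$ be the group generated by $\CC^\times$ and all roots of $x_1,\dots,x_d$.

Let $F$ and $G$ be $\CC$-linear combinations of multiple polylogarithms of weight $n$ with arguments in $K^\times$.
We write $F\equiv G$ if, for some branches on some nonempty open set, $F-G$ is a polynomial over $\CC$ of total weight at most $n$ in logarithms and multiple polylogarithms of weight less than $n$ with arguments in $K^\times$.

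For a group $\Gamma$ with $M\subset\Gamma\subset K^\times$, let $\mu_\Gamma(\bk)$ be the least $j\geq0$ for which there is an identity
\begin{equation}\label{eq:reduction}
\Li_{\bk}(\bx)\equiv\sum c_{\bl,\by}\Li_{\bl}(\by),\qquad c_{\bl,\by}\in\CC,
\end{equation}
in which each $\bl$ has the weight of $\bk$ and satisfies $\iota(\bl)\leq j$, and each $\by$ has entries in $\Gamma$.
The depth of $\bl$ is not restricted.
We call $\bk$ \emph{exceptional} if $d\geq2$, one entry is at least $3$, and all other entries equal $1$.

\begin{theorem}\label{thm:main1}
For every index $\bk$,
\[
\mu_M(\bk)=\begin{cases}\iota(\bk)-1&\text{if $\bk$ is exceptional},\\ \iota(\bk)&\text{otherwise}.\end{cases}
\]
The same formula holds for $\mu_\Gamma(\bk)$ whenever the functions $1-x_px_{p+1}\cdots x_q$ $(1\leq p\leq q\leq d)$ are multiplicatively independent modulo $\Gamma$.
\end{theorem}

\begin{corollary}
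Suppose that $\iota(\bk)>0$.
The ones can be eliminated from $\Li_{\bk}(\bx)$ with monomial arguments if and only if $\bk=(1,m)$ or $\bk=(m,1)$ with $m\geq3$.
\end{corollary}

\begin{example}
For the exceptional index $(3,1)$ the reduction is
\[
2\Li_{3,1}(x,y)=\Li_{2,2}(x^{-1},xy)-\Li_{2,2}(x,y)+2\Li_3(xy)\Li_1(y)-\Li_2(xy)\Li_2(y).
\]
In depth three we have $\mu_M(4,1,1)=1$, and $\mu_M(a,1,b)=1$ however large $a,b\geq2$ are.
\end{example}

\begin{remark}
Choose a valuation of $K$ above each hypersurface $x_p\cdots x_q=1$.
The elements on which all these valuations vanish form a group to which Theorem~\ref{thm:main1} applies.
Hence an identity that lowers the number of ones below $\mu_M(\bk)$ must contain an argument with a zero or a pole along one of these hypersurfaces.
In \eqref{eq:Li11} this happens along $y=1$.
\end{remark}

\subsection{The second main result}
One may hope to do better by combining several tori.
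We test this on the \emph{harmonic polylogarithms} $\Li_{\bk}(1,\dots,1,z)$, and now let $K$ be an algebraic closure of $\CC(z)$.

\begin{theorem}\label{thm:main2}
Let $\Gamma_1,\dots,\Gamma_m\subset K^\times$ be subgroups containing $\CC^\times$, none of which contains positive powers of both $z$ and $1-z$.
Let $j\geq0$ and $n>(2^m-1)(j+2)$.
Then there is an index $\bk$ of weight $n$ that admits no identity
\[
\Li_{\bk}(1,\dots,1,z)\equiv\sum c_{\bl,\by}\Li_{\bl}(\by)
\]
in which each $\bl$ has weight $n$ and $\iota(\bl)\leq j$, and each $\by$ has all its entries in one of the groups $\Gamma_i$.
\end{theorem}

For instance, $\Gamma_i$ may be generated by $\CC^\times$ and the roots of an arbitrary nonzero algebraic function.
We say that $\Li_{\bl}(y_1,\dots,y_r)$, with $y_i\in\CC(z)^\times$, has \emph{no new singularities} if every $y_p$ and every nonzero $1-y_p\cdots y_q$ is a unit of $\CC[z,z^{-1},(1-z)^{-1}]$.

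\begin{corollary}\label{cor:HPL}
For every $n\geq15$, some harmonic polylogarithm of weight $n$ is not congruent to any linear combination of functions $\Li_{\bl}(\by)$ of weight $n$ with $\iota(\bl)=0$ and no new singularities.
\end{corollary}

The obstruction also applies to special values.
Let $\cA=\bigoplus_n\cA_n$ be the Hopf algebra of framed mixed Tate motives over $\overline{\QQ}$, and let $\Li^{\cA}_{\bk}(\by)\in\cA$ be Goncharov's motivic multiple polylogarithms \cite{Goncharov2005}.
Those with all $y_i=\pm1$ are the \emph{motivic Euler sums}.

\begin{theorem}\label{thm:Euler}
Let $\Gamma\subset\overline{\QQ}^{\times}$ be a subgroup that contains no positive power of $2$, and let $n\geq5$.
Then some motivic Euler sum of weight $n$ is not, modulo products, a $\QQ$-linear combination of elements $\Li^{\cA}_{\bl}(\by)$ with $\iota(\bl)\leq n-5$ and all $y_i\in\Gamma$.
\end{theorem}

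Here $\Gamma$ may be the group of all roots of unity, or the group of all algebraic units.
Every entry $l_i=1$ is counted, whatever its argument $y_i$.
So, in contrast with multiple zeta values, no bounded number of ones is enough for Euler sums.

\subsection{Organization}
Section~\ref{sec:outline} introduces the order of a Lie polynomial and deduces Theorem~\ref{thm:main1} from three statements.
These are proved in Sections~\ref{sec:cut}, \ref{sec:bracket} and~\ref{sec:exceptional}.
Section~\ref{sec:HPL} contains the proofs of Theorem~\ref{thm:main2}, Corollary~\ref{cor:HPL} and Theorem~\ref{thm:Euler}.

\section{An outline of the proof and the order of a Lie polynomial}\label{sec:outline}
In this section $K$ is any algebraically closed field of finite transcendence degree over $\CC$.
A \emph{word} of length $n\geq0$ is a tuple $w=(a_0;a_1,\dots,a_n;a_{n+1})$ of elements of $K$.
It defines the iterated integral
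\[
I(w)=\int_{a_0}^{a_{n+1}}\frac{dt}{t-a_1}\circ\cdots\circ\frac{dt}{t-a_n},
\]
regularized in the usual way when it diverges.
For nonzero $b_1,\dots,b_{r+1}$ we have
\begin{equation}\label{eq:LiI}
\Li_{\bl}\Bigl(\frac{b_2}{b_1},\dots,\frac{b_{r+1}}{b_r}\Bigr)=(-1)^rI(0;b_1,\{0\}^{l_1-1},\dots,b_r,\{0\}^{l_r-1};b_{r+1}),
\end{equation}
where $\{0\}^m$ is a string of $m$ zeros.
Let $w^{(i)}$ be the word obtained by deleting $a_i$.
Goncharov's differential equation \cite[\S2]{Goncharov2001} reads
\begin{equation}\label{eq:diff}
dI(w)=\sum_{i=1}^nI(w^{(i)})\bigl(d\log(a_{i+1}-a_i)-d\log(a_{i-1}-a_i)\bigr),\qquad d\log0\coloneqq0.
\end{equation}

A \emph{character} is a homomorphism $\kappa\colon K^\times\to\QQ$ that vanishes on $\CC^\times$.
We set $\kappa(0)=0$ and define a linear operator on the $\QQ$-span of the words by
\begin{equation}\label{eq:partial}
\partial_\kappa w\coloneqq\sum_{i=1}^n\bigl(\kappa(a_{i+1}-a_i)-\kappa(a_{i-1}-a_i)\bigr)w^{(i)}.
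\end{equation}
A noncommutative polynomial $\varphi$ in characters acts on words by substituting $\partial_\kappa$ for $\kappa$.
If $\varphi$ is homogeneous of degree $n$ and $w$ has length $n$, then $\varphi w$ is a multiple of $(a_0;\,;a_{n+1})$.
We denote the coefficient by $\langle\varphi,w\rangle$.
All Lie polynomials below are homogeneous.

\begin{lemma}\label{lem:symbol}
Let $\varphi$ be a Lie polynomial of degree $n$ in characters.
If $\sum_wc_wI(w)\equiv0$ for words $w$ of length $n$, then $\sum_wc_w\langle\varphi,w\rangle=0$.
\end{lemma}
\begin{proof}
This is the standard symbol criterion.
By \eqref{eq:diff}, every branch of $I(w)$ is a homotopy invariant iterated integral of length at most $n$ in forms $d\log f$, $f\in K^\times$.
By Chen's theory \cite{Chen} (see also \cite{Goncharov2005,DGR}), such a function determines its part of length $n$, a tensor in $(\CC\otimes K^\times/\CC^\times)^{\otimes n}$ called its symbol.
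Functions of lower weight have symbol zero in this space, and the symbol of a product is the shuffle product of the symbols.
Comparing \eqref{eq:diff} with \eqref{eq:partial}, we see that $\langle\kappa_1\cdots\kappa_n,w\rangle$ is the value of $\kappa_1\otimes\cdots\otimes\kappa_n$ on the symbol of $I(w)$.
Finally, a Lie polynomial vanishes on all nontrivial shuffle products \cite[Ch.~3]{Reutenauer}.
\end{proof}

We now keep track of the ones.
For a word $w$, put
\[
\iota(w)\coloneqq\#\{0\leq i\leq n\mid a_i\neq0\text{ and }a_{i+1}\neq0\}.
\]
For the word in \eqref{eq:LiI} this number is $\iota(\bl)$.
For a subgroup $\Gamma\subset K^\times$, let $\cW_\Gamma$ be the set of words with all letters in $\Gamma\cup\{0\}$.
Taking $b_{r+1}=1$ in \eqref{eq:LiI} shows that every $\Li_{\bl}(\by)$ with arguments in $\Gamma$ is, up to sign, the integral of a word in $\cW_\Gamma$.

\begin{definition}
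We write $\ord_\Gamma\varphi\geq m$ if, for every $w\in\cW_\Gamma$, the element $\varphi w$ is a linear combination of words $w'$ with $\iota(w')\leq\iota(w)-m$.
\end{definition}

Since $\iota$ is never negative,
\begin{equation}\label{eq:vanish}
\ord_\Gamma\varphi\geq m,\quad w\in\cW_\Gamma,\quad\iota(w)<m\qquad\Longrightarrow\qquad\varphi w=0.
\end{equation}
A product of operators $\partial_\kappa$ can create many ones.
The main observation is that a Lie polynomial creates at most one, regardless of its degree.

\begin{proposition}\label{prop:order}
Let $\varphi$ and $\psi$ be Lie polynomials in characters.
\begin{enumerate}
\item We have $\ord_\Gamma\varphi\geq-1$.
\item If the character $\kappa$ vanishes on $\Gamma$, then $\ord_\Gamma\kappa\geq1$.
\item If $\ord_\Gamma\varphi\geq m$ and $\ord_\Gamma\psi\geq m'$, then $\ord_\Gamma[\varphi,\psi]\geq m+m'$.
\end{enumerate}
\end{proposition}

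We return to the setting of Theorem~\ref{thm:main1}.
Adjoin a new variable $z_{d+1}$, enlarge $K$ accordingly, and define $z_1,\dots,z_d$ by $x_i=z_{i+1}/z_i$.
Then $\Li_{\bk}(\bx)=(-1)^dI(w_{\bk})$, where
\[
w_{\bk}\coloneqq(0;z_1,\{0\}^{k_1-1},\dots,z_d,\{0\}^{k_d-1};z_{d+1}).
\]
Put $\nu(\bk)=\iota(\bk)-1$ if $\bk$ is exceptional or $\bk=(m)$ with $m\geq3$, and put $\nu(\bk)=\iota(\bk)$ otherwise.

\begin{theorem}\label{thm:bracket}
Let $\Gamma$ be as in Theorem~\ref{thm:main1}, and let $\bk$ have weight $n$.
There is a Lie polynomial $\varphi$ of degree $n$ with $\ord_\Gamma\varphi\geq\nu(\bk)$ and $\langle\varphi,w_{\bk}\rangle\neq0$.
\end{theorem}

\begin{proposition}\label{prop:exceptional}
If $\bk$ is exceptional, then $\mu_M(\bk)\leq\iota(\bk)-1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The polynomials $1-x_p\cdots x_q$ are irreducible and pairwise non-proportional, so $M$ satisfies the hypothesis on $\Gamma$.
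Suppose that \eqref{eq:reduction} holds with $\iota(\bl)<\nu(\bk)$ in every term, and take $\varphi$ as in Theorem~\ref{thm:bracket}.
By \eqref{eq:vanish}, $\varphi$ kills the words of all terms on the right.
Lemma~\ref{lem:symbol} then gives $\langle\varphi,w_{\bk}\rangle=0$, a contradiction.
Hence $\mu_\Gamma(\bk)\geq\max\{\nu(\bk),0\}$, which is the asserted value.
The opposite inequality is Proposition~\ref{prop:exceptional} for exceptional indices and is trivial for the others.
\end{proof}

\section{Basic properties of cut operators}\label{sec:cut}
This section is combinatorial and applies to words over any field.
The operators below have the shape of the infinitesimal coaction of Goncharov \cite{Goncharov2005} and Brown \cite{Brown}.
Filtering by the number of entries with a given value is also a device from \cite{Brown}, where the entries $3$ are counted.

\begin{definition}
Let $c$ be a $\QQ$-valued function on the words of length $m\geq1$.
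The \emph{cut operator} of length $m$ with kernel $c$ sends $w=(a_0;a_1,\dots,a_n;a_{n+1})$ to
\[
\sum_{p=0}^{n-m}c(a_p;a_{p+1},\dots,a_{p+m};a_{p+m+1})\,(a_0;a_1,\dots,a_p,a_{p+m+1},\dots,a_n;a_{n+1}).
\]
\end{definition}

Each $\partial_\kappa$ is a cut operator of length $1$.

\begin{lemma}\label{lem:commutator}
The commutator of two cut operators is a cut operator.
\end{lemma}
\begin{proof}
Let $D$ and $D'$ have lengths $m$ and $m'$.
A term of $DD'w$ is obtained by deleting a block of $m'$ consecutive letters and then a block of $m$ letters that are consecutive in the resulting word.

Suppose that a surviving letter lies between the two blocks.
Then both are blocks of $w$, and deleting one does not change the neighbours of the other.
The same term therefore occurs in $D'Dw$ with the same coefficient, and it cancels in the commutator.

In every other term of $DD'w$ or $D'Dw$, the deleted letters form a single block of $w$ of length $m+m'$.
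The total coefficient with which this block is deleted depends only on its letters and its two neighbours.
This coefficient is the kernel of $[D,D']$.
\end{proof}

\begin{lemma}\label{lem:cut}
If $w'$ is obtained from $w$ by deleting a block of consecutive inner letters, then $\iota(w')\leq\iota(w)+1$.
\end{lemma}
\begin{proof}
The only new pair of adjacent letters consists of the two neighbours of the block.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
By Lemma~\ref{lem:commutator}, a Lie polynomial acts as a cut operator, so (1) follows from Lemma~\ref{lem:cut}.

For (2), let $w\in\cW_\Gamma$ and suppose that the coefficient of $w^{(i)}$ in \eqref{eq:partial} is nonzero.
If $a,b\in\Gamma\cup\{0\}$ and one of them is $0$, then $\kappa(a-b)=0$.
Hence $a_i\neq0$, and at least one of $a_{i-1}$, $a_{i+1}$ is nonzero.
If both are nonzero, deleting $a_i$ replaces two adjacent nonzero pairs by one.
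If exactly one is nonzero, it destroys one such pair and creates none.
In both cases $\iota(w^{(i)})=\iota(w)-1$.

Part (3) holds for $\varphi\psi$ and $\psi\varphi$ separately, because $\cW_\Gamma$ is stable under deleting letters.
\end{proof}

\begin{remark}\label{rem:general}
The proof shows that parts (1) and (3) hold for arbitrary cut operators.
\end{remark}

\section{Bracket calculation}\label{sec:bracket}
Let $\Gamma$ be as in Theorem~\ref{thm:main1}.
For $1\leq p<q\leq d+1$ we have $z_p-z_q=z_p(1-x_p\cdots x_{q-1})$.
The group $\Gamma\cdot z_{d+1}^{\ZZ}$ contains every $z_p$.
Since $z_{d+1}$ is a new variable, the elements $z_p-z_q$ are multiplicatively independent modulo this group.
Homomorphisms to $\QQ$ extend from subgroups, so we can choose the following characters.
\begin{itemize}
\item The character $\kappa_{pq}$ equals $1$ on $z_p-z_q$. It vanishes on $\Gamma$, on $z_1,\dots,z_{d+1}$, and on the other differences.
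\item The character $\lambda$ equals $1$ on $z_{d+1}$. It vanishes on $z_1,\dots,z_d$ and on all differences $z_p-z_q$.
\end{itemize}
Put $\beta_p=\kappa_{p,d+1}$.

\begin{lemma}\label{lem:coefficient}
If $\varphi$ is a polynomial in $\lambda,\beta_1,\dots,\beta_d$ whose degree is the weight of $\bk$, then $\langle\varphi,w_{\bk}\rangle$ is the coefficient of $\beta_1\lambda^{k_1-1}\cdots\beta_d\lambda^{k_d-1}$ in $\varphi$.
\end{lemma}
\begin{proof}
These characters vanish on the difference of any two elements of $\{0,z_1,\dots,z_d\}$.
They can therefore delete only the last inner letter $a$, and the coefficient is their value on $z_{d+1}-a$.
Thus $\partial_\lambda$ deletes a final $0$ and $\partial_{\beta_p}$ deletes a final $z_p$, each with coefficient $1$.
\end{proof}

The next lemma is the step where order is gained.
All the factors $\lambda$ are placed inside one Lie polynomial, so together they cost only $1$.

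\begin{lemma}\label{lem:base}
If $d\geq2$, there is a Lie polynomial $\varphi$ in $\lambda,\beta_1,\dots,\beta_d$ with $\ord_\Gamma\varphi\geq0$ and $\langle\varphi,w_{\bk}\rangle\neq0$.
\end{lemma}
\begin{proof}
Put $B_2=\ad_\lambda^{k_1+k_2-2}\beta_2$ and $B_p=\ad_\lambda^{k_p-1}\beta_p$ for $3\leq p\leq d$.
Define
\[
\psi=[\cdots[[B_2,B_3],B_4],\dots,B_d],\qquad\varphi=[\beta_1,\psi],
\]
with $\psi=B_2$ if $d=2$.
Proposition~\ref{prop:order} gives $\ord_\Gamma\varphi\geq1-1=0$.

The part of $\varphi$ in which $\beta_1,\dots,\beta_d$ occur in this order is $\beta_1B_2\cdots B_d$.
We expand it using
\[
\ad_\lambda^m\beta=\sum_{i=0}^m(-1)^i\binom mi\lambda^{m-i}\beta\lambda^i.
\]
To obtain the monomial of Lemma~\ref{lem:coefficient}, we must choose $\beta_p\lambda^{k_p-1}$ from $B_p$ successively for $p=d,d-1,\dots,3$, and then $\lambda^{k_1-1}\beta_2\lambda^{k_2-1}$ from $B_2$.
Hence $\langle\varphi,w_{\bk}\rangle=\pm\binom{k_1+k_2-2}{k_1-1}\neq0$.
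\end{proof}

\begin{lemma}\label{lem:step}
Suppose that $d\geq2$ and $k_i=1$, and let $w'$ be obtained from $w_{\bk}$ by deleting $z_i$.
Let $\varphi'$ be a Lie polynomial in $\lambda$ and the $\kappa_{pq}$ with $p,q\neq i$, of degree equal to the length of $w'$.
Then
\[
\langle[\varphi',\kappa_{i,i+1}],w_{\bk}\rangle=\langle\varphi',w'\rangle.
\]
\end{lemma}
\begin{proof}
Write $\kappa=\kappa_{i,i+1}$.
Every character occurring in $\varphi'$ vanishes on $z_i-a$ for all $a\in\{0,z_1,\dots,z_{d+1}\}$, so $\varphi'$ never deletes $z_i$.

Since $k_i=1$, the letters $z_i$ and $z_{i+1}$ are adjacent in $w_{\bk}$.
If $i=d$, then $\partial_\kappa w_{\bk}=w'$.
If $i<d$, then $\partial_\kappa w_{\bk}=w'-w''$, where $w''$ is obtained by deleting $z_{i+1}$.
The word $w''$ has $z_i$ as an inner letter, so $\langle\varphi',w''\rangle=0$.
In both cases $\langle\varphi'\kappa,w_{\bk}\rangle=\langle\varphi',w'\rangle$.

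It remains to show that $\langle\kappa\varphi',w_{\bk}\rangle=0$.
The element $\varphi'w_{\bk}$ is a multiple of $(0;z_i;z_{d+1})$, and $\partial_\kappa$ kills this word if $i<d$.
Suppose that $i=d$.
Then $\varphi'$ has to delete all inner letters to the left of $z_d$, and there is at least one because $d\geq2$.
The last of them to be deleted is some $a\in\{0,z_1,\dots,z_{d-1}\}$, and at that moment its neighbours are $0$ and $z_d$.
Every character occurring in $\varphi'$ vanishes on both $a$ and $z_d-a$.
Hence $\varphi'w_{\bk}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bracket}]
We construct $\varphi$ as a Lie polynomial in $\lambda$ and the $\kappa_{pq}$, by induction on $d$.

For $\bk=(m)$, take $\varphi=\ad_\lambda^{m-1}\beta_1$.
Lemma~\ref{lem:coefficient} gives $\langle\varphi,w_{\bk}\rangle=\pm1$.
By Proposition~\ref{prop:order}, its order is at least $1$, $0$ or $-1$ according as $m=1$, $m=2$ or $m\geq3$.
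These are the values of $\nu(\bk)$.

If $d\geq2$ and $\iota(\bk)=0$, use Lemma~\ref{lem:base}.
Otherwise $d\geq2$ and $k_i=1$ for some $i$.
Let $\bk'$ be obtained by removing this entry, so that $\nu(\bk')=\nu(\bk)-1$.
The word $w'$ of Lemma~\ref{lem:step} is $w_{\bk'}$ written in the variables $z_p$ with $p\neq i$.
The construction uses only the listed properties of the characters, so induction provides $\varphi'$ in $\lambda$ and the $\kappa_{pq}$ with $p,q\neq i$ such that $\ord_\Gamma\varphi'\geq\nu(\bk')$ and $\langle\varphi',w'\rangle\neq0$.
By Proposition~\ref{prop:order} and Lemma~\ref{lem:step}, $\varphi=[\varphi',\kappa_{i,i+1}]$ has the required properties.
\end{proof}

\section{The exceptional indices}\label{sec:exceptional}
We use the well-known antipode relations for the shuffle and stuffle products, and include their short proofs.
Throughout this section $0<|x_i|<1$, so that all series converge absolutely.

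\begin{lemma}\label{lem:antipode}
Let $1\leq i<d$ and $q\geq2$.
Let $\bl^*$ be the index of depth $d$ with entry $2$ in position $d-i$, entry $q$ in position $d$, and entry $1$ elsewhere.
Then
\begin{equation}\label{eq:antipode}
\sum_{l_1+\cdots+l_d=d+q}(l_i-1)\Li_{l_1,\dots,l_d}(\bx)\equiv(-1)^d\Li_{\bl^*}(x_{d-1}^{-1},\dots,x_1^{-1},x_1\cdots x_d).
\end{equation}
\end{lemma}
\begin{proof}
Put $R(\varnothing)=1$ and
\[
R(v_1,\dots,v_r)=\prod_{h=1}^r\frac1{v_1+\cdots+v_h}=\int_{0<t_1<\cdots<t_r<1}\prod_{h=1}^rt_h^{v_h-1}\,dt_h.
\]
Let $A_h$ be the integral of $\prod_{g=1}^dt_g^{v_g-1}$ over the part of $(0,1)^d$ where $t_1<\cdots<t_h>\cdots>t_d$, and put $A_0=A_{d+1}=0$.
Then $R(v_1,\dots,v_h)R(v_d,\dots,v_{h+1})=A_h+A_{h+1}$, and so
\[
\sum_{h=0}^d(-1)^hR(v_1,\dots,v_h)R(v_d,\dots,v_{h+1})=0.
\]
Substitute $v_g=m_g-u_g$, multiply by $\prod_g(x_g\cdots x_d)^{m_g}$, and sum over all $m_g\geq1$.
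For $0<h<d$ the resulting Taylor coefficients in $u_1,\dots,u_d$ are sums of products.
The terms $h=0$ and $h=d$ therefore give, coefficient by coefficient,
\[
\sum_{\bl}\Li_{\bl}(x_{d-1}^{-1},\dots,x_1^{-1},x_1\cdots x_d)\prod_{g=1}^ds_g^{l_g-1}+(-1)^d\sum_{\bl}\Li_{\bl}(\bx)\prod_{g=1}^d(s_d-s_{d-g})^{l_g-1}\equiv0.
\]
Here $\bl$ runs over the indices of depth $d$, $s_g=u_d+\cdots+u_{d+1-g}$ and $s_0=0$.
The coefficient of $s_{d-i}s_d^{q-1}$ yields \eqref{eq:antipode}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exceptional}]
Let the large entry of $\bk$ be $k_i=q+1$, where $q\geq2$.
We must reduce to indices with at most $d-2$ ones.

Suppose that $i<d$.
Then $\Li_{\bk}(\bx)$ occurs in \eqref{eq:antipode} with coefficient $q$.
Every other index that occurs with a nonzero coefficient, including $\bl^*$, has depth $d$ and at least two entries greater than $1$.
This is the required reduction.

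Suppose that $i=d$.
Let $\Li^\star$ denote the series with weak inequalities between the summation variables.
Splitting the $h$th term according as $n_h<n_{h+1}$ or $n_h\geq n_{h+1}$ makes the following sum telescope:
\[
\sum_{h=0}^d(-1)^h\Li_{k_1,\dots,k_h}(x_1,\dots,x_h)\Li^\star_{k_d,\dots,k_{h+1}}(x_d,\dots,x_{h+1})=0.
\]
Hence $\Li_{\bk}(\bx)$ is congruent to $(-1)^{d-1}\Li_{k_d,\dots,k_1}(x_d,\dots,x_1)$ plus terms of depth less than $d$ with monomial arguments.
The first term falls under the case $i=1$.
Each of the others has an entry greater than $1$, and therefore at most $d-2$ ones.
\end{proof}

\section{Harmonic polylogarithms and Euler sums}\label{sec:HPL}
\subsection{Several tori}
\begin{proof}[Proof of Theorem~\ref{thm:main2}]
For each $i$, choose a character $\kappa_i$ that vanishes on $\Gamma_i$ but not on both $z$ and $1-z$.
Choose a character $\lambda$ such that $(\lambda(z),\lambda(1-z))$ and $(\kappa_m(z),\kappa_m(1-z))$ are linearly independent.
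Put $r_i=2^{i-1}(j+2)$ for $i<m$, and $r_m=n-1-\sum_{i<m}r_i$.
The assumption on $n$ gives $r_m\geq2^{m-1}(j+2)$.
Consider the Lie polynomial
\[
\varphi=\ad_{\kappa_1}^{r_1}\ad_{\kappa_2}^{r_2}\cdots\ad_{\kappa_m}^{r_m}\lambda
\]
of degree $n$.

Fix $i$ and compute orders with respect to $\Gamma_i$ by Proposition~\ref{prop:order}.
The Lie polynomial to which $\ad_{\kappa_i}^{r_i}$ is applied has order at least $-1$.
Each $\kappa_i$ has order at least $1$, and each $\kappa_h$ with $h<i$ has order at least $-1$.
Thus
\[
\ord_{\Gamma_i}\varphi\geq-1+r_i-\sum_{h<i}r_h\geq j+1.
\]
By \eqref{eq:vanish}, $\varphi$ kills the word of every term allowed on the right side of the identity.

By Lemma~\ref{lem:symbol}, it remains to find a harmonic polylogarithm whose word is not killed.
Up to sign, $\Li_{\bk}(1,\dots,1,z)$ is the integral of $w=(0;1,\{0\}^{k_1-1},\dots,1,\{0\}^{k_d-1};z)$.
Let $\overline\varphi$ be the image of $\varphi$ in the free Lie algebra on $e_0,e_1$ under $\kappa\mapsto\kappa(z)e_0+\kappa(1-z)e_1$.
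As in Lemma~\ref{lem:coefficient}, only the last inner letter can be deleted at each step, so $\langle\varphi,w\rangle$ is the coefficient of $e_1e_0^{k_1-1}\cdots e_1e_0^{k_d-1}$ in $\overline\varphi$.

In a free Lie algebra over $\QQ$, a nonzero element of degree one commutes only with its multiples.
Hence $\overline\varphi\neq0$.
Order the letters by $e_1<e_0$.
The lexicographically smallest monomial of $\overline\varphi$ is a Lyndon word \cite[Ch.~5]{Reutenauer} of length $n\geq2$, so it begins with $e_1$.
This monomial defines the required index $\bk$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HPL}]
Suppose that $\Li_{\bl}(y_1,\dots,y_r)$ has no new singularities, and put $f_p=y_p\cdots y_r$.
A nonconstant $f_p$ maps $\PP^1\setminus\{0,1,\infty\}$ to itself.
By the Riemann--Hurwitz formula it is one of the six automorphisms of this curve.

Every nontrivial automorphism fixes one of the points $-1$, $1/2$, $2$, $e^{\pm\pi i/3}$.
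Hence, if $f_p$ and $f_q$ were distinct and nonconstant, $1-f_p/f_q$ would have a zero on the curve, which is excluded.
So all nonconstant $f_p$ are equal.
It follows that all entries of $\by$ lie in one of the three groups
\[
\CC^\times z^{\ZZ},\qquad\CC^\times(1-z)^{\ZZ},\qquad\CC^\times\bigl(z/(1-z)\bigr)^{\ZZ}.
\]
Now apply Theorem~\ref{thm:main2} with $m=3$ and $j=0$.
\end{proof}

\subsection{Motivic Euler sums}
We use the following known facts.
\begin{enumerate}
\item[(a)] (Goncharov \cite{Goncharov2005}.)
Each word $w$ of length $n$ over $\overline{\QQ}$ defines an element $I^{\cA}(w)\in\cA_n$, and $\Li^{\cA}$ is defined by \eqref{eq:LiI}.
A linear form $\theta$ on $\cA_m$ that vanishes on products defines, through the coproduct, a derivation $D_\theta$ of $\cA$.
It acts on the elements $I^{\cA}(w)$ as the cut operator with kernel $\theta\circ I^{\cA}$.
We have $\cA_1=\overline{\QQ}^\times\otimes\QQ$, and for $m=1$ this cut operator is \eqref{eq:partial}.
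\item[(b)] (Deligne--Goncharov \cite{DG}, Deligne \cite{Deligne}.)
The motivic Euler sums span the Hopf subalgebra $\cA'\subset\cA$ attached to mixed Tate motives over $\ZZ[1/2]$.
The graded dual of $\cA'$ is the enveloping algebra of a free Lie algebra with one generator $\sigma_m$ in each odd degree $m\geq1$.
The generators $\sigma_1$ and $\sigma_3$ can be normalized to take the value $1$ on $\log^{\cA}(2)$ and $\zeta^{\cA}(3)$, respectively.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:Euler}]
Choose a homomorphism $\kappa\colon\overline{\QQ}^\times\to\QQ$ with $\kappa(\Gamma)=0$ and $\kappa(2)=1$.
The element $\zeta^{\cA}(3)$ is nonzero and primitive, so it is not a sum of products.
We can therefore choose a linear form $\theta$ on $\cA_3$ that vanishes on products and satisfies $\theta(\zeta^{\cA}(3))=1$.
The derivation
\[
D=\ad_{D_\kappa}^{\,n-3}D_\theta
\]
restricts to a linear form on $\cA_n$ that vanishes on products.

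By (a), Proposition~\ref{prop:order} and Remark~\ref{rem:general}, $D$ acts on words by an operator of order at least $(n-3)-1=n-4$ with respect to $\Gamma$.
By \eqref{eq:vanish}, it kills every $\Li^{\cA}_{\bl}(\by)$ with arguments in $\Gamma$ and $\iota(\bl)\leq n-5$.

The free Lie algebra in (b) is one-dimensional in degrees $1$ and $3$, so $\kappa$ and $\theta$ restrict to $\sigma_1$ and $\sigma_3$ on $\cA'$.
Hence $D$ restricts to $\pm\ad_{\sigma_1}^{n-3}\sigma_3$ on $\cA'_n$.
This linear form is nonzero by freeness, so it is nonzero on some motivic Euler sum of weight $n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Brown} F.~Brown, \emph{Mixed Tate motives over $\ZZ$}, Ann. of Math. (2) \textbf{175} (2012), 949--976.
\bibitem{CGRR} S.~Charlton, H.~Gangl, D.~Radchenko and D.~Rudenko, \emph{On the Goncharov depth conjecture and polylogarithms of depth two}, arXiv:2210.11938.
\bibitem{CRR} S.~Charlton, D.~Radchenko and D.~Rudenko, \emph{Multiple polylogarithms and the Steinberg module}, preprint, 2025.
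\bibitem{Chen} K.-T.~Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.
\bibitem{Deligne} P.~Deligne, \emph{Le groupe fondamental unipotent motivique de $\mathbf{G}_m-\mu_N$, pour $N=2,3,4,6$ ou $8$}, Publ. Math. IH\'ES \textbf{112} (2010), 101--141.
\bibitem{DG} P.~Deligne and A.~B.~Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 1--56.
\bibitem{DGR} C.~Duhr, H.~Gangl and J.~R.~Rhodes, \emph{From polygons and symbols to polylogarithmic functions}, J. High Energy Phys. \textbf{2012}, no.~10, 075.
\bibitem{Ecalle} J.~Ecalle, \emph{The flexion structure and dimorphy: flexion units, singulators, generators, and the enumeration of multizeta irreducibles}, in: Asymptotics in Dynamics, Geometry and PDEs; Generalized Borel Summation, vol.~II, Edizioni della Normale, Pisa, 2011, 27--211.
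\bibitem{FTW} H.~Frellesvig, D.~Tommasini and C.~Wever, \emph{On the reduction of generalized polylogarithms to $\Li_n$ and $\Li_{2,2}$ and on the evaluation thereof}, J. High Energy Phys. \textbf{2016}, no.~3, 189.
\bibitem{Gangl} H.~Gangl, \emph{Multiple polylogarithms in weight 4}, arXiv:1609.05557.
\bibitem{Goncharov2001} A.~B.~Goncharov, \emph{Multiple polylogarithms and mixed Tate motives}, arXiv:math/0103059.
\bibitem{Goncharov2005} A.~B.~Goncharov, \emph{Galois symmetries of fundamental groupoids and noncommutative geometry}, Duke Math. J. \textbf{128} (2005), 209--284.
\bibitem{Reutenauer} C.~Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.
\bibitem{Rudenko} D.~Rudenko, \emph{On the Goncharov depth conjecture and a formula for volumes of orthoschemes}, J. Amer. Math. Soc. \textbf{36} (2023), 1003--1060.
\end{thebibliography}

\end{document}
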